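\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{open-question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}

\title{Strategyproof Menus of Public Goods:\\ An Exact Exponential Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner chooses which of $g$ public goods to offer, and each agent uses their favorite offered good. A menu is stable if every offered good has at least $t$ users and no unoffered good would attract $u$ users. Fish, Gonczarowski, and Hart showed that stable menus exist once $u/t$ is linear in $g$, and asked for which parameters they can be selected in a strategyproof manner. We answer this question for every $g$: a strategyproof stable mechanism exists if and only if $u-1\ge 2^{g-1}(t-1)$. The mechanism attaining the threshold is deterministic, anonymous, and group strategyproof, and reads only first choices. The matching impossibility holds for randomized mechanisms and assumes no anonymity. For complete preferences and large populations, the exact threshold is $2^{g-2}(t-1)$.
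\end{abstract}

\section{Introduction}\label{sec:intro}

\textbf{Can a university learn which electives its students want by asking them?} Suppose that a course runs only if it draws enough students. A student whose first choice is hopeless may then do better by claiming to favor a second choice that is one student short. \textbf{Can voters safely support a small party?} When a party needs a minimum number of votes to enter parliament, its supporters face the same temptation. Ranked reports let the planner transfer unused support, but agents may then try to steer the transfers. In this paper we determine exactly how much demand a planner must be willing to leave unmet in order to remove all such incentives.

\paragraph{The Setting.} We work in the model of \citet{FGH}. There are $g$ public goods and $n$ agents, each of whom ranks the goods that they find acceptable. Given a menu of offered goods, each agent uses the one that they rank highest. The menu is \emph{$t$-feasible} if each offered good has at least $t$ users. It is \emph{$(t,u)$-stable} if, in addition, fewer than $u$ agents would switch to any one unoffered good. A mechanism selects a menu from reported rankings. It is \emph{strategyproof} if no agent can, by misreporting, bring about a menu that contains a good they prefer to the one they now use. We assume throughout that $t\ge2$, since for $t=1$ one can offer every agent's favorite.

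\citet{FGH} show that a stable menu always exists when $\frac{u-1}{t-1}\ge g-1$ (for $g\ge2$). For complete preferences, they give a strategyproof stable mechanism when $g=2$, and rule out anonymous ones when $3\le g\le6$ using problems with $n=u=2t-1$. They leave open what happens for larger $u$, larger $n$, and larger $g$. In particular, their results do not say whether \emph{any} ratio makes strategyproofness possible with three or more goods.

\paragraph{The Threshold.} Our main result is that a finite ratio always suffices, and that each additional good exactly doubles it.

\begin{theorem}[See Sections~\ref{sec:upper} and~\ref{sec:lower}]\label{thm:main}
For every $g\ge1$, $t\ge2$, and $n\ge u\ge1$, a strategyproof $(t,u)$-stable mechanism exists if and only if
\[
\frac{u-1}{t-1}\ \ge\ 2^{g-1}.
\]
When the inequality holds, the mechanism can be taken to be deterministic, anonymous, neutral, and group strategyproof. When it fails, even randomized non-anonymous mechanisms are ruled out.\footnote{If $n<u$, then always offering the empty menu is stable and strategyproof.}
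\end{theorem}

The ratio needed to \emph{elicit} a stable menu is therefore exponentially larger than the ratio needed for one to \emph{exist}. With ten courses and a minimum enrollment of $11$, there is always a feasible menu in which no missing course would attract more than $90$ students. The best guarantee of a strategyproof mechanism is $5120$.

The impossibility needs very little of stability. Call a mechanism \emph{unanimous} if it offers a good whenever all agents list that good and no other.

\begin{theorem}[For more details, see Theorem~\ref{thm:quorum}]\label{thm:unanimous}
A unanimous, strategyproof, $t$-feasible mechanism exists if and only if $n>2^{g-1}(t-1)$.
\end{theorem}

For example, in a large election with ranked ballots and a $5\%$ threshold, the parties that enter parliament can be selected by a unanimous strategyproof rule if and only if at most five parties run.

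\paragraph{Robustness.} The exponential bound is not an artifact of allowing agents to declare goods unacceptable. Requiring complete rankings saves only a factor of two.

\begin{theorem}[See Section~\ref{sec:complete}]\label{thm:complete}
For every $g\ge2$, $t\ge2$, $u\ge1$, and $n\ge2u$, a strategyproof $(t,u)$-stable mechanism on complete preferences exists if and only if $\frac{u-1}{t-1}\ge2^{g-2}$.
\end{theorem}

Nor does it help, in large populations, to bound unmet demand only in expectation (Theorem~\ref{thm:exante}). That relaxation does help if the planner can also bar agents from offered goods: a bound of $g^2t$ is then attainable (Proposition~\ref{prop:exclusion}).

\vspace{1em}

Our results concern the strategic question of \citet{FGH}. We do not resolve their other open question, on the smallest ratio at which stable menus exist when incentives are ignored. On the strategic side, small populations with complete preferences remain to be understood.

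\begin{open-question}
For which $n<2u$ does there exist a strategyproof $(t,u)$-stable mechanism on complete preferences?
\end{open-question}

\subsection{Related Work}

The closest work is that of \citet{FGH}. Our mechanism can be viewed as an extension of their two-good mechanism, and we use their embedding of incomplete preferences into complete ones in Section~\ref{sec:complete}. \citet{Fish} reports improved existence bounds, placing the critical ratio for large $g$ between roughly $8/3$ and $g/2+\log_2(g+1)$. \citet{DFLLP} study the same feasibility constraint in parliamentary elections with thresholds. They show that several rules are strategyproof when each voter regards at most one party as at risk. Theorem~\ref{thm:unanimous} determines what is possible with no such restriction.

When $n<2t$, a feasible menu has at most one good, and one is close to the setting of \citet{Gibbard73} and \citet{Satterthwaite}. Our concern is with far larger populations, in which many goods can be offered together. The impossibility theorem of \citet{DS} for set-valued rules requires immunity to manipulation both by agents who judge a set by its best element and by agents who judge it by its worst. Only the former kind is present here. Our proofs use neither theorem. The notion of strategyproofness for lotteries is that of \citet{Gibbard77}, and Lemma~\ref{lem:prefix} is a standard consequence of it.

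Finally, minimum-usage constraints appear in matching with lower quotas \citep{BFIM,MT}. There the planner assigns agents to options, and \citet{MT} obtain strategyproofness from a variant of serial dictatorship. The mechanism in Section~\ref{sec:exclusion} is sequential in a similar spirit.

\section{Model and Notation}\label{sec:model}

Let $N$ be a set of $n$ agents and $G$ a set of $g$ goods. A \emph{list} is a possibly empty sequence of distinct goods, written from best to worst. Its first entry is the agent's \emph{favorite}, and unlisted goods are worth no more than the outside option. A list is \emph{complete} if it contains every good. A \emph{prefix} of a list is the set of its first $k$ entries, for some $k$. A \emph{profile} $\pi=(\pi_i)_{i\in N}$ specifies a list for each agent.

\begin{definition}[Feasibility; Stability]
Given a profile and a menu $O\subseteq G$, each agent \emph{uses} the first good on their list that lies in $O$, if there is one. The \emph{lobby} of a good $j\notin O$ is the set of agents who would use $j$ under $O\cup\{j\}$. The lobby of an offered good is empty. The menu is \emph{$t$-feasible} if every $j\in O$ has at least $t$ users. It is \emph{$(t,u)$-stable} if it is $t$-feasible and every lobby has fewer than $u$ agents.
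\end{definition}

A \emph{mechanism} $\M$ on $(N,G)$ maps each profile to a lottery over menus. It is $t$-feasible (respectively, $(t,u)$-stable) if every menu that it selects with positive probability is so for the reported profile. Since $t\ge2$ is fixed, we often just say \emph{feasible}. For $X\subseteq G$, let $p_X(\pi)$ denote the probability that $\M(\pi)$ contains at least one good from $X$, and write $p_j:=p_{\{j\}}$.

\begin{definition}[Strategyproofness]\label{def:sp}
A mechanism is \emph{strategyproof} if $p_X(\pi)\ge p_X(\pi')$ whenever $\pi$ and $\pi'$ differ only in the list of one agent $i$, and $X$ is a prefix of $\pi_i$.
\end{definition}

Equivalently, truthful reporting maximizes expected utility for every utility function consistent with the agent's list. Because the goods are public, an agent who misreports still uses the offered good that they truly like best.\footnote{This is how we read the definition of \citet{FGH}: both menus are evaluated using the agent's true list. Our lower bounds rely on this. Our mechanism is also strategyproof in the weaker sense in which a deviating agent is held to their reported list.} A deterministic mechanism is \emph{group strategyproof} if no nonempty coalition has a joint misreport that makes all of its members strictly better off. A mechanism is \emph{unanimous} if, for every good $j$, we have $p_j=1$ when all agents report $(j)$.

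Finally, set $m_0:=0$ and
\[
m_s:=2^{s-1}(t-1)\qquad\text{for } s\ge1.
\]
The condition in Theorem~\ref{thm:main} then reads $u>m_g$.

\section{A Simple Upper Bound}\label{sec:upper}

Offering every good that is the favorite of at least $t$ agents is manipulable, because disappointed agents can pool their support. Our mechanism rejects goods in sets, using only the \emph{total} support of the set, so that pooling has no effect.

\begin{definition}[Doubling Mechanism]
Given a profile, let $x(Z)$ be the number of agents whose favorite lies in $Z\subseteq G$. Call $Z$ \emph{light} if $x(Z)\le m_{|Z|}$, and let $Z^*$ be the union of all light sets. The \emph{doubling mechanism} offers $G\setminus Z^*$.
\end{definition}

\begin{lemma}\label{lem:union}
The set $Z^*$ is light.
\end{lemma}

\begin{proof}
The empty set is light, so it suffices to show that the union of two light sets $Z,Z'$ is light. This is clear if one contains the other. Otherwise, let $s:=\max\{|Z|,|Z'|\}\ge1$. Then $|Z\cup Z'|\ge s+1$, and so
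\[
x(Z\cup Z')\le x(Z)+x(Z')\le 2m_s=m_{s+1}\le m_{|Z\cup Z'|}.\qedhere
\]
\end{proof}

To compute $Z^*$, sort the goods by their number of first choices, and take the $s$ least popular goods for the largest $s$ at which they form a light set.

\begin{example}
Let $g=3$ and $t=11$, so that $(m_1,m_2,m_3)=(10,20,40)$. If the first-choice counts are $(30,15,4)$, then $Z^*=\{2,3\}$ and only good $1$ is offered. Good $2$ is withheld although it has enough support. The mechanism treats this profile just as it treats $(30,10,9)$, from which it could have arisen by misreports of the supporters of good $3$.
\end{example}

\begin{theorem}\label{thm:upper}
The doubling mechanism is anonymous, neutral, $t$-feasible, and group strategyproof. Every lobby has at most $m_g$ agents, and at most $m_{g-1}$ agents if the menu is nonempty. In particular, the mechanism is $(t,u)$-stable if $u>m_g$, and unanimous if $n>m_g$.
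\end{theorem}

\begin{proof}
Anonymity and neutrality are immediate. If $j$ is offered, then $\{j\}$ is not light, so $j$ is the favorite of at least $t$ agents. This gives feasibility.

An agent whose favorite is offered belongs to no lobby. By Lemma~\ref{lem:union}, every lobby therefore has at most $x(Z^*)\le m_{|Z^*|}$ agents. This gives both bounds on lobbies, and hence the claims on stability and unanimity.

Now suppose that every member of some coalition strictly gains from a joint misreport. Each member must then have a true favorite in $Z^*$. The misreport thus cannot increase $x(Z^*)$, so $Z^*$ remains light. The new menu is consequently a subset of the old one, and nobody gains.
\end{proof}

\section{Tightness of the Upper Bound for Every \texorpdfstring{$g$}{g}}\label{sec:lower}

In this section we show that no mechanism does better. Here is the idea, for deterministic mechanisms. Suppose that $2m_{g-1}$ agents are able to get any good offered by asking for it together. Split them into halves $A$ and $B$. By induction, each half is too small to get anything offered in a problem with $g-1$ goods. So if $A$ insists on a good $a$, then $B$ can obtain nothing else, and strategyproofness forces $a$ to be offered as long as $B$ finds it acceptable. The same holds with $A$ and $B$ exchanged. Now let $B$ rank all goods, with $b$ first. Good $b$ is offered and absorbs all of $B$, and yet $A$ can obtain any of the other $g-1$ goods. This contradicts the induction hypothesis.

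To carry this out we need a form of unanimity that is inherited by subsets of the agents. We develop it in Section~\ref{sec:faithful} and run the induction in Section~\ref{sec:induction}.

\subsection{Faithful Mechanisms}\label{sec:faithful}

\begin{lemma}\label{lem:prefix}
Let $\M$ be strategyproof. If $X$ is a prefix of $\pi_i$ for every agent $i$ with $\pi_i\ne\pi_i'$, then $p_X(\pi)\ge p_X(\pi')$. If $X$ is also a prefix of $\pi_i'$ for every such agent, then equality holds.
\end{lemma}

\begin{proof}
Pass from $\pi'$ to $\pi$ one agent at a time. By Definition~\ref{def:sp}, no step decreases $p_X$. For the equality, exchange the two profiles.
\end{proof}

\begin{definition}[Faithfulness]
A mechanism is \emph{faithful} if, whenever all agents report the same nonempty list, it offers no good other than the first entry of that list.
\end{definition}

A faithful mechanism may offer nothing at all. A unanimous, strategyproof, feasible mechanism is faithful: the common favorite is offered by Lemma~\ref{lem:prefix}, which leaves no users for any other good.

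For $Q\subseteq N$, the \emph{restriction} $\M|_Q$ is the mechanism on $(Q,G)$ obtained by giving every agent outside $Q$ the empty list. Restriction clearly preserves strategyproofness and feasibility. The next lemma shows that it also preserves faithfulness.

\begin{lemma}\label{lem:heredity}
Let $\M$ be strategyproof and feasible. Let $\ell$ be a list with first entry $b$, and let $C$ be the set of its other entries. For $Q\subseteq N$, let $e(Q)$ be the probability that $\M|_Q$ offers a good from $C$ when all agents in $Q$ report $\ell$. Then $e(Q)\le e(Q')$ whenever $Q\subseteq Q'$. In particular, if $\M$ is faithful, then so is every restriction of $\M$.
\end{lemma}

\begin{proof}
It suffices to treat $Q'=Q\cup\{i\}$ with $i\notin Q$. Let $X:=C\cup\{b\}$, and let $\ell'$ be $\ell$ with $b$ moved to the end. Write $[\alpha;\beta]$ for the profile in which all of $Q$ report $\alpha$, agent $i$ reports $\beta$, and all other lists are empty.

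When the agents in $Q$ report $(b)$, a good in $C$ has at most one user. As $t\ge2$, no such good is offered, and so $p_X=p_b$ at these profiles. Combining this with Lemma~\ref{lem:prefix}, applied to the prefixes $\{b\}$ and $X$, gives
\begin{equation}\label{eq:pb}
p_b[\ell;\ell']=p_b[(b);\ell']=p_X[(b);\ell']\ \ge\ p_X[(b);(b)]=p_b[(b);(b)]=p_b[\ell;\ell].
\end{equation}

At both $[\ell;\ell']$ and $[\ell;\ell]$, a feasible menu cannot contain $b$ together with a good from $C$, since all of $Q$ would use $b$. Hence $p_X=p_b+p_C$ at both profiles. By Lemma~\ref{lem:prefix}, $p_X$ takes the same value at both. So \eqref{eq:pb} implies that $p_C[\ell;\ell']\le p_C[\ell;\ell]$. Finally, $C$ is a prefix of $\ell'$, and therefore
\[
e(Q)=p_C[\ell;\emptyset]\le p_C[\ell;\ell']\le p_C[\ell;\ell]=e(Q').
\]
The last assertion follows because a feasible mechanism never offers a good that nobody lists.
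\end{proof}

\begin{lemma}\label{lem:phi}
Let $\M$ be strategyproof, feasible, and faithful. There is a number $\phi$ such that $p_G(\pi)\le\phi$ for every profile $\pi$, and $p_a(\pi)=\phi$ whenever all agents have the same favorite $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prefix} with $X=G$, the probability $p_G$ takes a common value $\phi$ at all profiles of complete lists, and is at most $\phi$ elsewhere. If all agents report the same complete list starting with $a$, then $p_a=p_G=\phi$ by faithfulness. Lemma~\ref{lem:prefix} with $X=\{a\}$ extends this to all profiles in which everyone's favorite is $a$.
\end{proof}

\subsection{The Halving Argument}\label{sec:induction}

\begin{proposition}\label{prop:halving}
If $n\le m_g$, then every strategyproof, $t$-feasible, faithful mechanism with $n$ agents and $g$ goods always offers the empty menu.
\end{proposition}

\begin{proof}
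We use induction on $g$. If $n<t$, the claim follows from feasibility, and this covers the case $g=1$. So let $g\ge2$ and $t\le n\le m_g$. Partition $N$ into nonempty sets $A$ and $B$, each of size at most $m_{g-1}$. Let $\M$ be the mechanism, and let $\phi$ be as in Lemma~\ref{lem:phi}. We must show that $\phi=0$.

\medskip\noindent\emph{Step 1: If all agents in $A$ report $(a)$, then no good other than $a$ is offered.}

Define a mechanism $\M^a$ on $(N,G\setminus\{a\})$ as follows: append $a$ to every list (including empty lists), run $\M$, and delete $a$ from the menu. Appending $a$ preserves prefixes, so $\M^a$ is strategyproof. Every user of a good $j\ne a$ under $\M$ is also a user of $j$ under $\M^a$, so $\M^a$ is feasible. Identical nonempty lists remain identical and keep their first entry, so $\M^a$ is faithful.

By Lemma~\ref{lem:heredity}, the restriction $\M^a|_B$ has all three properties. It has $g-1$ goods and at most $m_{g-1}$ agents, so by induction it never offers anything. In particular, for each $c\ne a$, the mechanism $\M$ does not offer $c$ when all of $A$ report $(a)$ and all of $B$ report $(c,a)$. By Lemma~\ref{lem:prefix} with $X=\{c\}$, no other reports of $B$ cause $c$ to be offered either.

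\medskip\noindent\emph{Step 2: If all agents in $A$ have favorite $a$ and all agents in $B$ list $a$, then $p_a=\phi$. The same holds with $A$ and $B$ exchanged.}

Start from the profile in which everyone reports $(a)$, where $p_a=\phi$. Give the agents in $B$ their intended lists one at a time. Consider one such change, and let $X\ni a$ be the set of all goods on the new list. By Step 1, we have $p_X=p_a$ both before and after the change. By strategyproofness, the change does not decrease $p_X$. Since $p_a\le p_G\le\phi$, we keep $p_a=\phi$ throughout. Now give the agents in $A$ their intended lists. By Lemma~\ref{lem:prefix}, this does not affect $p_a$. Steps 1 and 2 apply equally with $A$ and $B$ exchanged, since $|A|\le m_{g-1}$.

\medskip\noindent\emph{Step 3: $\phi=0$.}

Fix a good $b$ and a complete list $\lambda$ starting with $b$. Define a mechanism $\M'$ on $(A,G\setminus\{b\})$ as follows: append $b$ to the list of every agent in $A$, let every agent in $B$ report $\lambda$, run $\M$, and delete $b$ from the menu. As in Step 1, $\M'$ is strategyproof.

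At every profile on which $\M'$ runs $\M$, all of $B$ have favorite $b$ and all of $A$ list $b$. Step 2 gives $p_b=\phi\ge p_G$. Hence every nonempty menu selected by $\M$ contains $b$, and all of $B$ use $b$. The users of every other offered good thus belong to $A$, and so $\M'$ is feasible.

Suppose now that all agents in $A$ report the same list, with first entry $a\ne b$. Since $\lambda$ contains $a$, Step 2 gives $p_a=\phi\ge p_G$. Hence every nonempty menu contains $a$, and all of $A$ use $a$. By feasibility, $\M'$ offers no other good. So $\M'$ is faithful, and at this profile it offers $a$ with probability $\phi$.

The mechanism $\M'$ has $g-1$ goods and at most $m_{g-1}$ agents. By induction it never offers anything, and so $\phi=0$.
\end{proof}

\begin{theorem}\label{thm:quorum}
Every unanimous, strategyproof, $t$-feasible mechanism offers the empty menu whenever at most $2^{g-1}(t-1)$ agents submit nonempty lists.
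\end{theorem}

\begin{proof}
The mechanism is faithful. By Lemma~\ref{lem:heredity}, so is its restriction to the agents with nonempty lists. Apply Proposition~\ref{prop:halving} to this restriction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:unanimous}]
Both ``if'' directions are contained in Theorem~\ref{thm:upper}. If $n\le m_g$, then Theorem~\ref{thm:quorum} contradicts unanimity, which proves Theorem~\ref{thm:unanimous}.

Next, let $\M$ be strategyproof and $(t,u)$-stable, with $n\ge u$. Stability makes $\M$ unanimous. Suppose that $u\le m_g$, and let $u$ agents report $(j)$ while all other lists are empty. By Theorem~\ref{thm:quorum} nothing is offered. Then $j$ has a lobby of $u$ agents, contradicting stability.
\end{proof}

\subsection{Optimality at Every Profile}

The doubling mechanism is optimal not only in the worst case. Within a natural class of mechanisms, it offers the largest possible menu at every profile.

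\begin{proposition}\label{prop:maximal}
Let $\M$ be unanimous and strategyproof, and suppose that it only offers goods that are the favorite of at least $t$ agents.\footnote{Every $t$-feasible mechanism that reads only first choices has this property, as one sees by truncating all lists to their first entries.} Then every menu selected by $\M$ is contained in the menu of the doubling mechanism at the same profile.
\end{proposition}

\begin{proof}
Fix a profile $\pi$ with $Z^*\ne\emptyset$, and let $D$ be the set of agents whose favorite lies in $Z^*$. Define $\M'$ on $(N,Z^*)$ as follows: replace the list of each agent $i\notin D$ by $\pi_i$ if it is empty, run $\M$, and intersect the menu with $Z^*$.

Only empty lists are altered, so $\M'$ is strategyproof and unanimous. No substituted list starts with a good from $Z^*$, so $\M'$ is feasible by our hypothesis. By Lemma~\ref{lem:union}, $|D|\le m_{|Z^*|}$. Hence, by Theorem~\ref{thm:quorum} applied to $\M'$, the mechanism $\M$ does not offer $j\in Z^*$ when all of $D$ report $(j)$ and the others report as in $\pi$. By Lemma~\ref{lem:prefix}, it does not offer $j$ at $\pi$ either.
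\end{proof}

\section{Complete Preferences and Beyond}\label{sec:beyond}

In this section we examine three ways of easing the planner's task: requiring complete lists, bounding lobbies only in expectation, and allowing exclusion.

\subsection{Complete Preferences}\label{sec:complete}

A mechanism \emph{on complete preferences} is defined only on profiles of complete lists, and only complete misreports are allowed.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Suppose that $u>m_{g-1}$. Then $x(G)=n\ge2u>m_g$, so $G$ is not light and the doubling mechanism offers a nonempty menu. By Theorem~\ref{thm:upper}, this menu is $(t,u)$-stable.

Conversely, let $\M$ be strategyproof and $(t,u)$-stable on complete preferences. We use the embedding of \citet[Appendix~A]{FGH}. Pick a good $z$, and fix $u$ agents to report a complete list starting with $z$. By stability, $z$ is then always offered. Define a mechanism $\M'$ for the other $n-u$ agents, with arbitrary lists over $G\setminus\{z\}$, as follows: extend each list by $z$ and then by the remaining goods in a fixed order, run $\M$, and delete $z$.

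This extension preserves prefixes, so $\M'$ is strategyproof. Since $z$ is always offered, every other good has the same users and the same lobby under $\M'$ as under $\M$. So $\M'$ is $(t,u)$-stable. As $n-u\ge u$, Theorem~\ref{thm:main} gives $u>m_{g-1}$.
\end{proof}

The first half of the proof needs only $n>m_g$. Thus, for $g=3$ and $u=2t-1$, the doubling mechanism is stable on complete preferences as soon as $n\ge4t-3$, and the impossibility of \citet{FGH} is confined to small populations. For $g\ge4$, their impossibility extends to all $n\ge2u$, without anonymity.

\subsection{Lobbies in Expectation}\label{sec:exante}

The next theorem shows that a mechanism gains nothing in large populations from being allowed an occasional large lobby.

\begin{theorem}\label{thm:exante}
Fix $g\ge1$, $t\ge2$, and $L\ge0$. Suppose that for infinitely many $n$ there is a strategyproof $t$-feasible mechanism $\M_n$ with $n$ agents such that, at every profile, the lobby of every good has expected size at most $L$. Then $L\ge2^{g-1}(t-1)$.
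\end{theorem}

\begin{proof}
Suppose that all $n$ agents report the same list, with first entry $b$. Then $n(1-p_b)\le L$. By feasibility, another good can be offered only when $b$ is not, which has probability at most $L/n$. For $n\ge m_g$, Lemma~\ref{lem:heredity} gives the same bound for the restriction of $\M_n$ to the first $m_g$ agents.

These restrictions lie in a fixed compact set, so they have a convergent subsequence. Strategyproofness, feasibility, and the bound on expected lobbies are closed conditions, so the limit satisfies them. Since $L/n\to0$, the limit is also faithful. By Proposition~\ref{prop:halving} it never offers anything. When all of its $m_g$ agents report $(j)$, the lobby of $j$ has size $m_g$. Hence $L\ge m_g$.
\end{proof}

\subsection{Excludable Goods}\label{sec:exclusion}

Suppose instead that the planner matches each agent to at most one good, and that agents cannot use any other good. In contrast with Theorem~\ref{thm:exante}, a polynomial bound is then attainable.

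\begin{proposition}\label{prop:exclusion}
For every $n$, there is a randomized matching mechanism that matches agents only to goods that they list, matches each good to either no agents or at least $t$ agents, and is strategyproof for every realization of its randomness. In expectation, at most $g^2t$ agents with nonempty lists are not matched to their favorite.
\end{proposition}

\begin{proof}
Draw a good $j_i$ for each agent $i$, uniformly and independently. Process the agents in a fixed order. A good becomes \emph{open} once it has received $t$ pledges. Let $O_i$ be the set of goods that are open when agent $i$ is reached. Agent $i$ \emph{pledges} to $j_i$ if $j_i\notin O_i$ and they list $j_i$ and prefer it to every good in $O_i$. At the end, an agent who pledged to a good that became open is matched to it. Every other agent $i$ is matched to their best listed good in $O_i$, if any. Only open goods are matched, each to at least $t$ agents.

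Fix the draws and the other agents' reports. Agent $i$ cannot affect $O_i$, and affects later steps only through whether they pledge. They can therefore obtain only a good in $O_i$, or $j_i$ in the event that it opens after their pledge. Truthful reporting obtains the best of these outcomes.

An agent whose favorite lies in $O_i$ is matched to it. Since $j_i$ is independent of $O_i$, an agent whose favorite lies outside $O_i$ pledges with conditional probability at least $1/g$. There are at most $gt$ pledges, so the expected number of such agents is at most $g^2t$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have found the exact ratio at which stable menus can be selected in a strategyproof manner. For a few goods the answer is encouraging. With complete rankings, three courses, a minimum enrollment of $11$, and more than $40$ students, the doubling mechanism selects an $(11,21)$-stable menu. This is the best guarantee available for three goods even without incentives \citep{FGH}. Each further course doubles the demand that may go unmet, and neither randomization nor unequal treatment of agents slows this growth.

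A planner with many goods must therefore give up something else. Proposition~\ref{prop:exclusion} shows that exclusion helps when lobbies are measured in expectation. We do not know whether it also helps deterministic mechanisms. We also do not know whether the threshold remains exponential under a mild form of exclusion, in which each agent is held to the offered good that they ranked highest in their report.

Another route is to restrict preferences. Our lower bound repeatedly moves a good from the front of a list to the back, which structured domains such as single-peaked preferences need not allow. It would be interesting to identify the domains on which a polynomial ratio suffices.

\end{document}
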